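\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\lk}{\ell k}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dfn}[1]{\emph{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Concordance to quasi-positive links]{Concordance to quasi-positive links, self-linking numbers, and sub-links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a link is smoothly concordant to a quasi-positive link if, and only if, the slice-Bennequin inequality is sharp for some link in its concordance class. This completes Collari's obstructions to a characterisation. More generally, the defect of the inequality equals the least number of negative bands needed to represent the concordance class. We also show that the self-linking form of Collari's sub-link inequality is optimal, and we determine which components, linking numbers and slice Euler characteristics occur together in a quasi-positive link.
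\end{abstract}

\maketitle

\section{Introduction}

This note has two goals. The first is to characterise the links in $\bS^3$ which are concordant to a quasi-positive link. The second is to find the exact constraints which quasi-positivity imposes on sub-links and linking numbers. Necessary conditions for both problems were given by Collari \cite{Collari}, and our results provide the converse implications.

Throughout, links are non-empty and oriented, and surfaces are smooth, compact, oriented and without closed components. A concordance is a disjoint union of smooth annuli in $\bS^3\times[0,1]$, each joining the two ends.

\subsection{Concordance to quasi-positive links}

A \dfn{positive band} in the braid group $B_n$ is a conjugate of an Artin generator, and a \dfn{negative band} is the inverse of a positive one. Let $b_-(\beta)$ be the least number of negative bands in an expression of $\beta$ as a product of bands. The braid $\beta$, and its closure $\widehat\beta$, are called \dfn{quasi-positive} if $b_-(\beta)=0$. Quasi-positive links are exactly the transverse intersections of complex curves with $\bS^3$ \cite{BoileauOrevkov,RudolphAC}. Every link is topologically concordant to one of them \cite{BorodzikFeller}, but there are obstructions in the smooth category.

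Let $\chi_4(L)$ be the largest Euler characteristic of a surface in $\bD^4$ bounded by $L$. If an $\ell$-component link $L$ is concordant to a quasi-positive link, and $\nu$ is a slice-torus link invariant, then \cite[Theorem 3.2]{CavalloCollari} gives
\begin{equation}\label{eq:CC}
2\nu(L)-\ell=-\chi_4(L).
\end{equation}
The main theorem of \cite{Collari}, namely Theorem 1.3 there, adds the inequality
\begin{equation}\label{eq:Collari}
\nu(L)-\sum_{i=1}^k\nu(L_i)\leq\sum_{i<j}\lk(L_i,L_j)
\end{equation}
for every partition of $L$ into sub-links $L_1,\dots,L_k$. These conditions are not sufficient, even when imposed for all $\nu$ -- see Example \ref{exa:notenough}.

Collari also introduced the \dfn{concordance self-linking number} $sl_c(L)$. For $\beta\in B_n$ with exponent sum $w(\beta)$, put $sl(\beta)=w(\beta)-n$. Then $sl_{max}(L)$ is the maximum of $sl(\beta)$ over the braids with closure $L$, and $sl_c(L)$ is the maximum over the braids with closure concordant to $L$. Rudolph's slice-Bennequin inequality \cite{RudolphSlice} gives $sl_c(L)\leq-\chi_4(L)$. Collari observed that equality is necessary for $L$ to be concordant to a quasi-positive link, and that it implies both \eqref{eq:CC} and \eqref{eq:Collari} \cite[Section 1.1]{Collari}. We prove that it is sufficient.

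\begin{thm}\label{teo:main}
A link $L$ is concordant to a quasi-positive link if, and only if,
\[ sl_c(L)=-\chi_4(L). \]
More generally, for every link $L$ we have
\[ \min\{\,b_-(\beta)\mid \widehat\beta\text{ is concordant to }L\,\}=\frac{-\chi_4(L)-sl_c(L)}{2}. \]
\end{thm}

We deduce this from a statement about a single braid, in which the concordance has a very special form. We regard $B_n$ as a subgroup of $B_{n+r}$ by adding $r$ trivial strands. The permutation associated to a band is a transposition, and we call the two indices it moves the \dfn{feet} of the band.

\begin{defn}\label{def:expansion}
An \dfn{expansion} of $\alpha\in B_n$ is a braid
\[ \beta=\alpha\,e_1\cdots e_r\in B_{n+r},\qquad r\geq 0, \]
where $e_1,\dots,e_r\in B_{n+r}$ are bands with the following property: in the graph on $\{1,\dots,n+r\}$ with one edge between the feet of each $e_i$, every vertex is joined by a path to $\{1,\dots,n\}$. The expansion is \dfn{positive} if all the $e_i$ are positive.
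\end{defn}

Markov stabilisations are the simplest expansions. Any expansion gives a ribbon concordance from $\widehat\alpha$ to $\widehat\beta$, with $r$ births and $r$ saddles, and a positive expansion preserves $sl$.

\begin{thm}\label{teo:braid}
Let $\alpha$ be a braid, and let $\Sigma\subset\bD^4$ be a surface bounded by $\widehat\alpha$. Then some positive expansion of $\alpha$ is a product of bands of which exactly
\[ \frac{-\chi(\Sigma)-sl(\alpha)}{2} \]
are negative. In particular, $sl(\alpha)=-\chi_4(\widehat\alpha)$ if, and only if, $\alpha$ has a quasi-positive positive expansion.
\end{thm}

The surface $\Sigma$ is not assumed to be connected, or ribbon. When $sl_c$ can be computed, Theorem \ref{teo:main} reduces the problem to the computation of $\chi_4$. For instance, the following result treats all pure braids; the alternating ones were treated in \cite[Proposition 3.6]{Collari}.

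\begin{cor}\label{cor:pure}
Suppose that $L=\widehat\alpha$ can be partitioned into sub-links whose sub-braids in $\alpha$ are quasi-positive. Then $L$ is concordant to a quasi-positive link if, and only if, $\chi_4(L)=-sl(\alpha)$. In particular, the closure $L$ of a pure braid on $\ell$ strands is concordant to a quasi-positive link if, and only if, $\chi_4(L)=\ell-2\lk(L)$, where $\lk(L)$ is the total linking number.
\end{cor}

\begin{rem}\label{rem:open}
It is an open problem whether $sl_{max}(L)=-\chi_4(L)$ forces $L$ itself to be quasi-positive; see \cite[Question 7.3]{EtnyreVHM}, \cite{HIK} and \cite[Problem 1.70]{K3}. Breen and Zupan \cite{BreenZupan} proved this for knots which bound star-shaped ribbon discs. Iida and Suzuki \cite{IidaSuzuki} proved the three-dimensional analogue: if the Bennequin inequality is sharp for a Seifert surface, then the link is strongly quasi-positive. Theorem \ref{teo:braid} gives a positive answer for all links, but only up to ribbon concordance, and we do not settle the problem up to isotopy. In the same sense, the theorem answers the question in \cite{HIK} of whether a link with defect one can be represented with a single negative band.

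By Theorem \ref{teo:braid}, the assertion that every braid with $sl(\alpha)=-\chi_4(\widehat\alpha)$ is quasi-positive is equivalent to the assertion that $\alpha$ is quasi-positive whenever one of its positive expansions is. For the expansion $\alpha\sigma_n$, the latter is a theorem of Orevkov \cite{Orevkov}.
\end{rem}

The proof of Theorem \ref{teo:braid} attaches two sets of bands to the same braid, and reads the result in two ways. This idea is modelled on Lazarev's stacking of Weinstein cobordisms \cite{Lazarev}. Related constructions for Legendrian links are due to Sabloff, Vela-Vick and Wong \cite{SVW}, and to the same authors with Wu \cite{SVWW}. The additional point here is to place the bands so that no genus is created.

\subsection{Sub-links of quasi-positive links}

Every link is a sub-link of a quasi-positive link \cite[Theorem A.1]{Collari}, but \eqref{eq:Collari} restricts the way in which sub-links can fit together. Our next result gives the optimal restriction.

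\begin{thm}\label{teo:sublinks}
Let $L_1,\dots,L_k$, with $k\geq2$, be links with $\ell$ components in total. Prescribe an integer for each pair of components belonging to different $L_i$, and let $\lambda$ be the sum of these integers. Let $x\geq\ell-2$ be an integer with $x\equiv\ell\pmod 2$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a quasi-positive link $L$ with $-\chi_4(L)=x$, partitioned into sub-links isotopic to $L_1,\dots,L_k$, whose linking numbers are the prescribed integers.
\item $x\leq\sum_{i=1}^k sl_{max}(L_i)+2\lambda$.
\end{enumerate}
The same holds with ``concordant'' in place of ``isotopic'', and $sl_c$ in place of $sl_{max}$.
\end{thm}

The implication (i)$\Rightarrow$(ii) follows from \cite[Proposition 3.2]{Collari}, and it is the converse which is new. By \eqref{eq:CC}, the concordance version of (ii) is the inequality \eqref{eq:Collari} with each $\nu(L_i)$ replaced by its lower bound $(sl_c(L_i)+\ell_i)/2$, where $\ell_i$ is the number of components of $L_i$.

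The values $x\geq \ell-2$ with $x\equiv\ell \pmod 2$ are the possible values of $-\chi$ for a connected surface with $\ell$ boundary circles. For the partition into components we can remove this restriction.

\begin{thm}\label{teo:components}
Let $K_1,\dots,K_\ell$ be knots, and let $x$ and $\lambda_{ab}=\lambda_{ba}$, for $a\neq b$, be integers. There is a quasi-positive link $L$ with components isotopic to the $K_a$, linking numbers $\lambda_{ab}$, and $-\chi_4(L)=x$ if, and only if, there are a partition of $\{1,\dots,\ell\}$ into blocks $P$, and integers $x_P$ with sum $x$, such that:
\begin{enumerate}[(a)]
\item $\sum_{a\in P,\,b\in Q}\lambda_{ab}=0$ for all blocks $P\neq Q$;
\item if $P=\{a\}$, then $K_a$ is quasi-positive and $x_P=-\chi_4(K_a)$;
\item if $|P|\geq2$, then $x_P\equiv|P|\pmod2$ and
\[ |P|-2\leq x_P\leq\sum_{a\in P}sl_{max}(K_a)+2\sum_{a,b\in P,\ a<b}\lambda_{ab}. \]
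\end{enumerate}
The same holds with ``concordant'' in place of ``isotopic'', provided that $sl_{max}$ is replaced by $sl_c$, and the conclusion of \textup{(b)} by $x_P=sl_c(K_a)=-\chi_4(K_a)$.
\end{thm}

\begin{exa}
Let $K$ be a knot and $\lambda\neq0$. There is a quasi-positive link made of $K$ and an unknot, with linking number $\lambda$, if, and only if, $2\lambda\geq1-sl_{max}(K)$. For the torus knot $T(2,5)$ the extremal value is $\lambda=-1$, and it is realised by the closure of $\sigma_1\sigma_2(\sigma_1^{-4}\sigma_2\sigma_1^{4})$.
\end{exa}

\subsection{Outline of the paper}
Section \ref{sec:background} collects the background, together with a lemma on moving bands which is used throughout. Theorems \ref{teo:main} and \ref{teo:braid} are proved in Section \ref{sec:conc}, and Theorems \ref{teo:sublinks} and \ref{teo:components} in Section \ref{sec:sub}.

\section{Background material and notation}\label{sec:background}

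In this section we set up our notation for braids and braided surfaces, and state the published results on which the proofs rely.

\subsection{Braids}\label{sub:braids}

Write $[n]=\{1,\dots,n\}$, and let $\pi\colon B_n\to S_n$ be the usual homomorphism. The feet of a conjugate band $gyg^{-1}$ are the images under $\pi(g)$ of the feet of $y$. A \dfn{cycle} of $\beta$ is an orbit of $\pi(\beta)$, regarded as a subset of $[n]$. Cycles correspond to the components of $\widehat\beta$.

Multiplying $\beta$ on either side by a band changes $\widehat\beta$ by an oriented saddle move. If the feet of the band lie in different cycles, then these two cycles merge. Otherwise, the cycle containing the feet splits in two. The remaining cycles do not change.

Let $V\subset[n]$. On the subgroup of braids whose permutation preserves $V$, deleting the strands outside $V$ is a homomorphism $\beta\mapsto\beta_V$ to $B_{|V|}$. We call $\beta_V$ a \dfn{sub-braid}. A band is a half-twist about an arc joining its feet, so this homomorphism sends
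\begin{itemize}
\item a band with both feet in $V$ to a band of the same sign;
\item a band with no foot in $V$ to the identity;
\item the square of a band with exactly one foot in $V$ to the identity.
\end{itemize}

Markov's theorem states that braids with isotopic closures are related by conjugations, stabilisations $\alpha\mapsto\alpha\sigma_n^{\pm1}\in B_{n+1}$, and their inverses. We use it for links with labelled components. The usual proofs convert a given isotopy into a sequence of moves, and so they respect the labels; see \cite{Morton}, and also \cite{Hughes}, where the whole trace of the isotopy is braided.

\subsection{Factorisations and braided surfaces}

A \dfn{factorisation} of $\beta\in B_n$ is a sequence of bands $\bx=(x_1,\dots,x_m)$ with product $\beta$. It is \dfn{positive} if all its bands are. Its \dfn{graph} has vertex set $[n]$, and one edge between the feet of each band. We call the vertex sets of the connected components of this graph the \dfn{pieces} of $\bx$. They are the orbits of the group generated by the $x_i$. In particular, each cycle of $\beta$ lies in a single piece.

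Rudolph \cite{RudolphBraided} associates to $\bx$ a \dfn{braided surface} $F(\bx)\subset\bD^4$ with boundary $\widehat\beta$. It has one $0$-handle for each vertex of the graph, and one $1$-handle for each edge. A surface in $\bD^4$ is \dfn{ribbon} if, after an isotopy, the radius restricts to a Morse function with no interior local maxima.

\begin{thm}[Rudolph \cite{RudolphBraided}]\label{teo:Rudolph}
Every oriented ribbon surface in $\bD^4$ is isotopic to $F(\bx)$ for some factorisation $\bx$.
\end{thm}

A \dfn{type} for a link $L$ is a partition of the set of its components into blocks, with an integer attached to each block. A surface bounded by $L$ has a type: each connected component gives the block of its boundary circles, and the integer is its Euler characteristic. The type of a factorisation $\bx$ is the type of $F(\bx)$. Thus a piece $V$ gives the block of the cycles contained in $V$, and the integer is $|V|$ minus the number of bands with feet in $V$.

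\begin{lemma}\label{lem:move}
Let $V$ be a piece of a factorisation of $\beta$, let $y$ be one of its bands with feet in $V$, and let $u,v\in V$ be distinct. Then $\beta$ has a factorisation with the same pieces, and the same numbers of positive and of negative bands in each piece, whose last band has the sign of $y$ and has feet $u$ and $v$.
\end{lemma}

\begin{proof}
A Hurwitz move replaces two consecutive bands $(z,z')$ by $(zz'z^{-1},z)$ or by $(z',z'^{-1}zz')$. It preserves the product and the group generated by the bands. Hence it preserves the pieces, and the number of bands of each sign in each piece.

Mark the band $y$, and let $a,b$ be its feet. The marked band can pass an adjacent band $z$ in two ways. In a move of the \emph{first kind} the marked band is unchanged, and the transposition $(a\,b)$ is applied to the feet of $z$. In a move of the \emph{second kind} $z$ is unchanged, and $\pi(z)$ is applied to the feet of the marked band.

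It suffices to show that we can keep the foot $a$ and replace $b$ by any given $v\in V\setminus\{a\}$. Indeed, two such steps produce any pair of feet, and moves of the first kind then bring the marked band to the last position.

We use induction on the distance in the graph from $\{a,b\}$ to $v$. If it is zero, then $v=b$. Otherwise, take a shortest path. Its first edge is a band $z$ which joins one of $a,b$ to a vertex $w\notin\{a,b\}$. Its other edges have no foot in $\{a,b\}$, so moves of the first kind do not affect their feet. When the marked band passes $z$ by such a move, the feet of $z$ switch between $\{a,w\}$ and $\{b,w\}$. We can therefore arrange that the marked band is adjacent to $z$, and that $z$ has feet $\{b,w\}$. A move of the second kind now gives the marked band the feet $\{a,w\}$, and changes no other band. The distance to $v$ has decreased.
\end{proof}

\subsection{The self-linking number}

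If a factorisation $\bx$ of $\beta$ has $N$ negative bands, then counting handles gives
\begin{equation}\label{eq:count}
sl(\beta)=-\chi(F(\bx))-2N.
\end{equation}
The \dfn{slice-Bennequin inequality} \cite{RudolphSlice} states that, for every braid $\beta$,
\begin{equation}\label{eq:SB}
sl(\beta)\leq-\chi_4(\widehat\beta).
\end{equation}
By \eqref{eq:count}, equality holds when $\beta$ is quasi-positive. Note that $\chi_4$ is a concordance invariant, and that $sl(\beta)$ has the parity of the number of components of $\widehat\beta$.

Suppose that $L=\widehat\beta$ is partitioned into sub-links $L_1,\dots,L_k$, with sub-braids $\beta_1,\dots,\beta_k$. By \cite[Lemma 2.3 and Proposition 3.2]{Collari}, we have
\begin{align}
sl(\beta)&=\sum_i sl(\beta_i)+2\sum_{i<j}\lk(L_i,L_j),\label{eq:sum}\\
sl_*(L)&\leq\sum_i sl_*(L_i)+2\sum_{i<j}\lk(L_i,L_j),\qquad *\in\{max,c\}.\label{eq:subadd}
\end{align}

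\section{Concordance to quasi-positive links}\label{sec:conc}

The proof of Theorem \ref{teo:braid} has two steps. First we show that the type of any surface bounded by $\widehat\alpha$ is realised by a factorisation of some expansion of $\alpha$, with no control on signs. Then we make the expansion positive, one band at a time.

\subsection{Expansions}

We start with the formal properties of Definition \ref{def:expansion}.

\begin{lemma}\label{lem:basic}
Let $\beta=\alpha e_1\cdots e_r$ be an expansion of $\alpha\in B_n$.
\begin{enumerate}[(i)]
\item The graph of $(e_1,\dots,e_r)$ is a forest, and each tree has exactly one vertex in $[n]$, called its root. Each cycle of $\beta$ is the union of the trees rooted in one cycle of $\alpha$.
\item The links $\widehat\alpha$ and $\widehat\beta$ are concordant.
\item If $p$ of the $e_i$ are negative, then $sl(\beta)=sl(\alpha)-2p$.
\item An expansion of $\beta$ is an expansion of $\alpha$.
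\item If $\bx$ is a factorisation of $\alpha$, then $(\bx,e_1,\dots,e_r)$ is a factorisation of $\beta$ of the same type.
\end{enumerate}
\end{lemma}

In (v), and from now on, we use (i) to identify the components of $\widehat\beta$ with those of $\widehat\alpha$.

\begin{proof}
A graph with $n+r$ vertices and $r$ edges has at least $n$ connected components, with equality only for a forest. By hypothesis each of them meets $[n]$, which proves the first part of (i). The graph is still a forest after collapsing each cycle of $\alpha$ to a point. So, as we multiply by $e_1,\dots,e_r$ in turn, each band merges two cycles, and (i) follows.

Now consider the cobordism given by $r$ births and these $r$ saddles. Each of its connected components has Euler characteristic zero and one boundary circle at each end, and so is an annulus. This proves (ii). Parts (iii) and (iv) are immediate from the definitions. For (v), we are attaching to the graph of $\bx$ trees which meet it in one vertex each.
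\end{proof}

\subsection{Surfaces and expansions}

Let $\cT(\alpha)$ be the set of types of all factorisations of all expansions of $\alpha$. It is a set of types for the link $\widehat\alpha$.

\begin{lemma}\label{lem:invariance}
The set $\cT(\alpha)$ depends only on the labelled link $\widehat\alpha$.
\end{lemma}

\begin{proof}
Conjugation by an element of $B_n$ carries the expansions of $\alpha\in B_n$, and their factorisations, to those of the conjugate braid. Stabilisations are expansions. By Markov's theorem, it is therefore enough to prove that $\cT(\beta)=\cT(\alpha)$ for each expansion $\beta=\alpha e$ of $\alpha$, where $e=e_1\cdots e_r$. The inclusion $\cT(\beta)\subset\cT(\alpha)$ is Lemma \ref{lem:basic}(iv).

Conversely, let $\beta'=\alpha f$, with $f=f_1\cdots f_s$, be an expansion of $\alpha$ which has a factorisation of type $t$. In $B_{n+r+s}$, choose a braid $g$ on the last $r+s$ strands such that
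\[ \pi(g)(n+i)=n+r+i\quad(1\leq i\leq s),\qquad \pi(g)(n+s+j)=n+j\quad(1\leq j\leq r). \]
Then $g$ commutes with $\alpha$. Put
\[ \gamma=\alpha\,e\,(gfg^{-1})\in B_{n+r+s}. \]
The bands $gf_ig^{-1}$ join each of the last $s$ vertices to $[n]$, so $\gamma$ is an expansion of $\beta$. On the other hand, setting $h=gf$, we have
\[ g^{-1}\gamma g=\alpha\,(g^{-1}eg)\,f=\beta'\,(h^{-1}eh). \]
The permutation $\pi(h)^{-1}$ sends $n+j$ to $n+s+j$ for $1\leq j\leq r$, and sends $[n]$ into $[n+s]$. So the bands $h^{-1}e_jh$ join each of the last $r$ vertices to $[n+s]$, and $g^{-1}\gamma g$ is an expansion of $\beta'$. By Lemma \ref{lem:basic}(v), it has a factorisation of type $t$. Since $\pi(g)$ fixes $[n]$ pointwise, so does $\gamma$. Hence $t\in\cT(\beta)$.
\end{proof}

We may now write $\cT(L)$. The next lemma accounts for local maxima. We denote by $L\sqcup O$ the split union of $L$ and an unknot.

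\begin{lemma}\label{lem:cap}
Let $t\in\cT(L\sqcup O)$, and suppose that the block containing $O$ contains another component. Let $t'$ be obtained by removing $O$ from this block, and adding $1$ to the integer attached to it. Then $t'\in\cT(L)$.
\end{lemma}

\begin{proof}
Let $\alpha\in B_n$ represent $L$, so that its image in $B_{n+1}$ represents $L\sqcup O$. Some expansion $\beta=\alpha e_1\cdots e_r\in B_{n+1+r}$ of this image has a factorisation of type $t$. Let $U$ be the vertex set of the tree rooted at $n+1$. It is the cycle of $\beta$ corresponding to $O$, and by hypothesis it is a proper subset of a piece $V$.

By Lemma \ref{lem:move}, there is a factorisation $(\by,y)$ of $\beta$, of type $t$ and with the same pieces, in which $y$ has one foot in $U$ and the other in $V\setminus U$. Then
\[ \beta y^{-1}=\alpha\,e_1\cdots e_r\,y^{-1} \]
is an expansion of $\alpha\in B_n$, and $\by$ is a factorisation of it. The feet of $y$ lie in different cycles of $\beta$, hence in the same cycle of $\beta y^{-1}$, and hence in the same piece of $\by$. So deleting $y$ does not change the pieces, and it removes one edge from $V$. The type of $\by$ is $t'$.
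\end{proof}

\begin{prop}\label{prop:surfaces}
The type of any surface $\Sigma\subset\bD^4$ bounded by $L$ belongs to $\cT(L)$.
\end{prop}

\begin{proof}
After an isotopy, the radius is a Morse function on $\Sigma$, and its $m$ interior local maxima lie above all its other critical points. Cut $\Sigma$ at a level which separates the maxima from the other critical points. We obtain a ribbon surface $R$ bounded by a split union $L\sqcup O_1\sqcup\dots\sqcup O_m$, where the $O_i$ are unknots. As an abstract surface, $\Sigma$ is $R$ with a disc glued to each $O_i$.

By Theorem \ref{teo:Rudolph} and Lemma \ref{lem:invariance}, the type of $R$ belongs to $\cT(L\sqcup O_1\sqcup\dots\sqcup O_m)$. Since $\Sigma$ has no closed components, every block of this type contains a component of $L$. We conclude by applying Lemma \ref{lem:cap} $m$ times.
\end{proof}

\subsection{Making an expansion positive}

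The following proposition is the key step. It uses a negative band of the factorisation to remove a negative band from the expansion.

\begin{prop}\label{prop:exchange}
Let $\beta=\alpha e_1\cdots e_r$ be an expansion in which $p\geq1$ of the $e_i$ are negative, and let $\bx$ be a factorisation of $\beta$. Then there is an expansion $\beta'=\alpha e'_1\cdots e'_r$ in which $p-1$ of the $e'_i$ are negative, and which has a factorisation of the same type as $\bx$.
\end{prop}

\begin{proof}
Let $\alpha\in B_n$, and choose $j$ such that $e_j$ is negative. Put $g=\alpha e_1\cdots e_{j-1}$ and $d=ge_j^{-1}g^{-1}$. Then $d$ is a positive band, and
\[ \beta_0:=d\beta=\alpha\,e_1\cdots e_{j-1}e_{j+1}\cdots e_r. \]
Removing the edge $e_j$ from the forest of Lemma \ref{lem:basic}(i) leaves exactly one tree without a root. Let $U$ be its vertex set, and let $C$ be the cycle of $\beta$ containing the feet of $e_j$. The argument for Lemma \ref{lem:basic}(i) shows that the cycles of $\beta_0$ are those of $\beta$, except that $C$ is split into $U$ and $C\setminus U$. Since $\beta_0=d\beta$, both feet of $d$ lie in $C$. Let $V$ be the piece of $\bx$ which contains $C$.

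We claim that some negative band of $\bx$ has its feet in $V$. The set $V$ is a union of cycles of $\beta$, and so each tree of the expansion is contained in $V$ or disjoint from it. Put $W=V\cap[n]$. It follows that $\beta_V$ is an expansion of $\alpha_W$, and one of its bands, the image of $e_j$, is negative. By Lemma \ref{lem:basic}(ii) and (iii), and by \eqref{eq:SB} applied to $\alpha_W$, we get
\[ sl(\beta_V)\leq sl(\alpha_W)-2\leq-\chi_4(\widehat{\alpha_W})-2=-\chi_4(\widehat{\beta_V})-2. \]
Thus $\beta_V$ is not quasi-positive. But $\beta_V$ is the product of the images of those bands of $\bx$ which have their feet in $V$. This proves the claim.

By Lemma \ref{lem:move}, we may now assume that
\[ \bx=(y_1,\dots,y_m,c^{-1}), \]
where $c$ is a positive band with one foot in $U$ and the other in $C\setminus U$. Define $\beta'=d\beta c$. We have two expressions for this braid:
\begin{align}
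\beta'&=\alpha\,e_1\cdots e_{j-1}e_{j+1}\cdots e_r\,c,\label{eq:first}\\
\beta'&=d\,y_1\cdots y_m.\label{eq:second}
\end{align}
The edge $c$ joins the tree $U$ to a tree with a root. So \eqref{eq:first} exhibits $\beta'$ as an expansion of $\alpha$ with $p-1$ negative bands. Moreover $\beta'=\beta_0c$ has the same cycles as $\beta$, because $c$ merges $U$ and $C\setminus U$.

It remains to compare the factorisation $\bx'=(d,y_1,\dots,y_m)$ in \eqref{eq:second} with $\bx$. Their graphs differ only in that the edge $c$ is replaced by the edge $d$. The feet of both edges lie in $C$. Since $C$ is a cycle of both $\beta$ and $\beta'$, it lies in a single piece of $\bx$ and in a single piece of $\bx'$. Therefore $\bx$ and $\bx'$ have the same pieces, with the same number of edges in each. They have the same type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:braid}]
By Proposition \ref{prop:surfaces}, some expansion of $\alpha$ has a factorisation with the type of $\Sigma$. Applying Proposition \ref{prop:exchange} repeatedly, we find a positive expansion $\beta$ which has a factorisation $\bx$ of this type. Then $sl(\beta)=sl(\alpha)$ and $\chi(F(\bx))=\chi(\Sigma)$. By \eqref{eq:count}, the number of negative bands in $\bx$ is $(-\chi(\Sigma)-sl(\alpha))/2$.

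If $sl(\alpha)=-\chi_4(\widehat\alpha)$, we take $\Sigma$ of maximal Euler characteristic, and $\beta$ is quasi-positive. Conversely, if a positive expansion $\beta$ is quasi-positive, then $sl(\alpha)=sl(\beta)=-\chi_4(\widehat\beta)=-\chi_4(\widehat\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Put $\delta=(-\chi_4(L)-sl_c(L))/2$. Let $\widehat\beta$ be concordant to $L$, and let $\bx$ be a factorisation of $\beta$ with $N$ negative bands. By \eqref{eq:count},
\[ 2N=-\chi(F(\bx))-sl(\beta)\geq-\chi_4(L)-sl_c(L)=2\delta. \]
For the opposite inequality, choose $\alpha$ with $\widehat\alpha$ concordant to $L$ and $sl(\alpha)=sl_c(L)$. The link $\widehat\alpha$ bounds a surface of Euler characteristic $\chi_4(L)$. Theorem \ref{teo:braid} gives an expansion $\beta$ of $\alpha$ with $b_-(\beta)\leq\delta$, and $\widehat\beta$ is concordant to $L$. This proves the formula. The first assertion is the case $\delta=0$.
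\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
Let $L_i$ be the sub-links and $\alpha_i$ their sub-braids. Since $\alpha_i$ is quasi-positive, $sl_c(L_i)=sl(\alpha_i)$. Then \eqref{eq:sum} and \eqref{eq:subadd} give $sl_c(L)\leq sl(\alpha)$, so that $sl_c(L)=sl(\alpha)$, and Theorem \ref{teo:main} applies. In a pure braid each component has a trivial one-strand sub-braid, and $sl(\alpha)=2\lk(L)-\ell$.
\end{proof}

We end the section by showing that the condition in Theorem \ref{teo:main} cannot be replaced by \eqref{eq:CC} and \eqref{eq:Collari}. We use the following facts on a slice-torus link invariant $\nu$, for which see \cite[Section 2]{CavalloCollari} and \cite[Section 1.1]{Collari}. It does not increase under a saddle move which merges two components. On knots it is a concordance homomorphism, with $\nu(T(2,3))=1$. Finally, $sl_c(L)\leq2\nu(L)-\ell\leq-\chi_4(L)$ for every $\ell$-component link $L$.

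\begin{exa}\label{exa:notenough}
Hedden and Ording \cite{HeddenOrding} found a knot $K$ on which the slice-torus invariants $\tau$ and $s/2$ take the values $0$ and $1$, respectively. Let $-K$ be its concordance inverse. Let $L$ be the positive Hopf link with $K$ tied into one component and $-K$ into the other. One saddle move turns $L$ into the slice knot $K\#-K$, so $\chi_4(L)\geq0$. Another turns $L$ into $T(2,3)\#K\#-K$, so $\nu(L)\geq1$ for every $\nu$. Hence $\nu(L)=1$ and $\chi_4(L)=0$, and both \eqref{eq:CC} and \eqref{eq:Collari} hold for every $\nu$. However, \eqref{eq:subadd} gives
\[ sl_c(L)\leq(2\tau(K)-1)+(s(-K)-1)+2=-2. \]
So $L$ is not concordant to a quasi-positive link.
\end{exa}

\section{Sub-links of quasi-positive links}\label{sec:sub}

In this section we prove Theorems \ref{teo:sublinks} and \ref{teo:components}. We start from a quasi-positive braid with the correct permutation and the correct number of bands. We then adjust its sub-braids and linking numbers by conjugating single bands.

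\subsection{Prescribing sub-braids}

All adjustments are made with the following lemma.

\begin{lemma}\label{lem:twist}
Let $\bx$ be a positive factorisation of $\beta\in B_n$. Let $u,v,w\in[n]$ be distinct, with $u$ and $v$ in the same piece, and let $z$ be a band with feet $u,w$. Then there is a band $z'$, with the sign of $z$ and with feet $v,w$, such that $\beta z'^{-2}z^2$ has a positive factorisation with the same pieces and the same length as $\bx$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:move}, we may assume that the last band $y$ of $\bx$ has feet $u,v$. Replace $y$ by $z^{-2}yz^2$, which is a positive band with the same feet. The new product is $\beta y^{-1}z^{-2}yz^2=\beta z'^{-2}z^2$, where $z'=y^{-1}zy$ has feet $v,w$.
\end{proof}

This operation changes neither the permutation nor the self-linking number. Suppose that $u,v,w$ lie in three distinct cycles $A,B,C$, and that $z$ is positive. Then the operation raises $\lk(A,C)$ by one and lowers $\lk(B,C)$ by one, and it leaves the other linking numbers unchanged. We call it a \dfn{transfer} from $\{B,C\}$ to $\{A,C\}$. By Section \ref{sub:braids}, a transfer does not change the sub-braid on any union of cycles which contains neither $A\cup C$ nor $B\cup C$.

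\begin{prop}\label{prop:realise}
Let $\beta_1,\dots,\beta_k$, with $k\geq2$, be braids whose closures have $\ell$ components in total. Prescribe an integer for each pair of components belonging to different $\beta_i$, and let $\lambda$ be the sum of these integers. Suppose that
\[ x:=\sum_i sl(\beta_i)+2\lambda\geq\ell-2. \]
Then there is a braid $\beta$ with $sl(\beta)=x$, which has a positive factorisation with a single piece, and whose strands are partitioned into the sub-braids $\beta_1,\dots,\beta_k$ with the prescribed linking numbers.
\end{prop}

\begin{proof}
Place the $\beta_i$ side by side, on consecutive intervals $I_1,\dots,I_k$ which partition $[n]$. Let $\rho\in S_n$ be the resulting permutation, which has $\ell$ cycles. Write $\rho$ as a product of $n-\ell$ transpositions. Append $\ell-1$ pairs of equal transpositions so as to make the graph connected, and then $(x-\ell+2)/2$ further such pairs. The last number is a non-negative integer, since $x\equiv\ell\pmod2$. Lifting each transposition to a positive band, we obtain a braid $\beta$ with $\pi(\beta)=\rho$, which has a positive factorisation with a single piece and $n+x$ bands. In particular $sl(\beta)=x$. The operation of Lemma \ref{lem:twist} preserves all these properties, and it is available for any three distinct indices.

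First we correct the sub-braids. The braid $\beta_{I_i}^{-1}\beta_i$ is pure, so it is a product of squares of bands. Apply Lemma \ref{lem:twist} with $u,w\in I_i$ and $v\notin I_i$; such a $v$ exists because $k\geq2$. Each $I_j$ contains at most one foot of $z'$, so the factor $z'^{-2}$ affects none of the sub-braids $\beta_{I_j}$. The factor $z^2$ multiplies $\beta_{I_i}$ on the right by the square of a band, which we may choose freely, and it does not affect $\beta_{I_j}$ for $j\neq i$. After finitely many steps, $\beta_{I_i}=\beta_i$ for all $i$.

Now we correct the linking numbers. Let $H$ be the graph whose vertices are the cycles of $\rho$, with an edge between two cycles whenever they lie in different intervals. Since $sl(\beta)=x$, Equation \eqref{eq:sum} shows that the linking numbers on the edges of $H$ add up to $\lambda$. A transfer between two adjacent edges of $H$ preserves every $\beta_{I_i}$. As $k\geq2$, the graph $H$ is connected, so any two edges are joined by a chain of adjacent edges. Hence transfers produce any assignment of integers with sum $\lambda$, and in particular the prescribed one.
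\end{proof}

\subsection{The realisation theorems}

We can now pass from braids to links.

\begin{proof}[Proof of Theorem \ref{teo:sublinks}]
If $L$ is quasi-positive, then $-\chi_4(L)=sl_{max}(L)=sl_c(L)$. So both versions of (i)$\Rightarrow$(ii) follow from \eqref{eq:subadd}.

Assume (ii), and choose braids $\beta_i$ representing $L_i$ with $sl(\beta_i)=sl_{max}(L_i)$. A negative stabilisation lowers $sl$ by $2$, and the two sides of (ii) have the same parity. So, after stabilising $\beta_1$, we have $\sum_i sl(\beta_i)+2\lambda=x$. Proposition \ref{prop:realise} gives a quasi-positive braid $\beta$ with the required sub-links and linking numbers, and $-\chi_4(\widehat\beta)=sl(\beta)=x$. For the concordance version, first replace each $L_i$ by a concordant link whose maximal self-linking number is $sl_c(L_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:components}]
Let $L$ be the closure of a braid $\beta$ with a positive factorisation $\bx$. Take the partition given by the type of $\bx$, and let $-x_P$ be the integer attached to the block $P$. Then $\sum_Px_P=-\chi(F(\bx))=-\chi_4(L)$. Different blocks bound disjoint surfaces in $\bD^4$, which gives (a). The sub-braid of the block $P$ is quasi-positive, and has self-linking number $x_P$. This gives (b) and, with \eqref{eq:sum}, the upper bound in (c). The parity and the lower bound in (c) hold because the block bounds a connected surface of Euler characteristic $-x_P$.

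Conversely, assume (a), (b) and (c). For each block $P$ there is a braid with the required components and linking numbers, with self-linking number $x_P$, and with a positive factorisation which has a single piece. If $|P|=1$, this follows from (b). If $|P|\geq2$, it follows from (c) and Proposition \ref{prop:realise}, after stabilising as in the previous proof. Placing these braids side by side, we obtain a quasi-positive braid with self-linking number $x$, in which components from different blocks have linking number zero.

Fix two blocks $P\neq Q$, and consider the complete bipartite graph between them. If $\{A,C\}$ and $\{B,C\}$ are adjacent edges, then $A$ and $B$ lie in the same piece, so Lemma \ref{lem:twist} provides a transfer between these edges. It preserves the pieces, the knot types of the components, and all other linking numbers. The bipartite graph is connected, so transfers produce any linking numbers between $P$ and $Q$ with sum zero. By (a), we can reach the prescribed ones. Doing this for each pair of blocks gives the required link.

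For the concordance version, necessity follows from what we have just proved, since $sl_{max}\leq sl_c$, and since $sl_c$ and $\chi_4$ are concordance invariants which satisfy $sl_c=-\chi_4$ on quasi-positive knots. For sufficiency, we replace each $K_a$ by a concordant knot. If $\{a\}$ is a block, we choose a quasi-positive one, which exists by Theorem \ref{teo:main}. Otherwise, we choose one whose maximal self-linking number is $sl_c(K_a)$. The first part of the theorem then applies.
\end{proof}

\end{document}
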